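\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Positivity in Higher-Rank Dimer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a periodic minimal bipartite planar graph, such as the honeycomb or the square grid, and let $\Phi$ be a periodic $\GL_n$-connection on $\G$. Call $\Phi$ \emph{positive} if every multiweb in every simply connected region has nonnegative trace. We determine all positive connections, for every $n$ and every period. After enlarging the fundamental domain, they are the iterated extensions of flat twists of Fock--Goncharov positive local systems on the conjugate surface whose face monodromies have positive trace.

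Every positive model is therefore a superposition of independent scalar dimer models, and its spectral curve is a union of rescaled Harnack curves.

For $n=2$ on the honeycomb, Kenyon and Ovenhouse conjectured a list of the positive connections. We prove their conjecture for strongly irreducible connections, disprove it in general, and give the complete list.
\end{abstract}

\tableofcontents

\section{Introduction}

In the \emph{rank-$n$ dimer model} each edge of a bipartite planar graph carries an $n\times n$ matrix. A configuration is a \emph{multiweb}, a multiset of edges covering every vertex $n$ times, and its weight is a contraction of these matrices called its \emph{trace}. Douglas, Kenyon and Shi \cite{DKS} showed that the traces add up to the determinant of a block Kasteleyn matrix. Kenyon and Ovenhouse \cite{KO} extended this to ranks that vary over the graph, and local statistics are computed in \cite{AEKOW}. Traces can be negative, however, and only connections with nonnegative traces define probability measures. One would like to know which connections these are, and whether they give anything beyond the scalar theory of \cite{KOS}.

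A sufficient condition is given in \cite{KO}: the connection should come from a planar scalar network with positive weights. Such networks are related to the coordinates of Fock and Goncharov \cite{FG}; see \cite{KO2}. A converse is conjectured in \cite{KO} for $n=2$ on the honeycomb with its smallest fundamental domain. We are not aware of an earlier proof of a converse in any rank $n\ge2$. On a fixed finite graph there is none, since every small real perturbation of the trivial connection has positive traces.

We show here that for periodic connections on the infinite graph positivity is rigid. On any minimal graph, in any rank and with any period, positive connections are built from points of higher Teichm\"uller spaces. See Theorem \ref{main} below. The surface involved is the conjugate surface of Goncharov and Kenyon \cite{GK}, not the torus on which the graph is drawn. We need only that the Kasteleyn determinants of finite regions do not vanish when the edges are given scalar weights. In this respect the theorem resembles the characterization of Hitchin representations by transversality \cite{Lab,Gui}.

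One application is to the probability measures. Each is a superposition of independent scalar planar dimer models, so the Harnack theorem of \cite{KOS} holds, factor by factor, for all positive periodic connections. See Theorem \ref{scalar}.

A second application is to the honeycomb with matrices $I,A,B$ on its three edge directions. When the commutator subgroup of $\langle A,B\rangle$ is irreducible, the traces are positive exactly when $(A,B)$ is a positive representation of the pair of pants. For $n=2$ we settle the conjecture of \cite{KO}, which has to be amended. See Section \ref{honey}.

The proof of necessity occupies Sections \ref{networks}--\ref{zigzag}. Summing the connection over the paths of a small network gives an open set of matrices, even when the monodromy group is discrete. Along a long chain of such networks the transport degenerates to a pair of flags. Three closed webs with four trivalent vertices then force a certain matrix to be totally positive. Attaching chains to the zigzag paths produces the invariant flags of Fock and Goncharov. We borrow the wedge matchings of Muller and Speyer \cite{MS}, the use of generic proximal elements as in \cite{AMS}, and the truncation of height functions, which goes back to \cite{Thu}.

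\section{Connections and Minimal Graphs}

\subsection{Multiweb traces}

A \emph{connection} $\Phi$ of rank $n$ on a bipartite planar graph assigns to each edge $e$ a matrix $\phi_e\in\GL_n(\C)$, the transport from its black end to its white end. An \emph{$n$-multiweb} is a function $m:E\to\Z_{\ge0}$ with sum $n$ at each vertex. For $n=1$ it is a dimer cover. We order the edges counterclockwise around black vertices and clockwise around white vertices, and call this the \emph{conjugate order}. A mark between two consecutive edges, a \emph{cilium}, makes the order linear.

Write $\phi_e=P_eQ_e$ with square matrices $P_e,Q_e$. Let $P_w$ consist of the blocks $P_e$ at $w$, side by side in order. Let $Q_b$ consist of the blocks $Q_e$ at $b$, stacked in order. The trace of $m$ is
\begin{equation}\label{trace}
\Tr(m)=\sum_{S}\ \prod_w\det (P_w)_S\prod_b\det (Q_b)_S .
\end{equation}
The sum is over choices of subsets $S_e\subset\{1,\dots,n\}$ with $|S_e|=m_e$. Such a choice selects $n$ columns of each $P_w$ and $n$ rows of each $Q_b$. By the Laplace and Cauchy--Binet expansions this is the coloring formula of \cite[Proposition 2]{KO}. In particular $\Tr(m)$ is linear in each $\wedge^{m_e}\phi_e$. If $M$ is a dimer cover then $\Tr(nM)=\prod_{e\in M}\det\phi_e$.

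\begin{thm}[\cite{DKS}, {\cite[Theorem 3]{KO}}]\label{kast}
For a finite connected bipartite planar graph with cilia, there are signs $\eps_e$ such that the block matrix $K(t)$ with entries $\eps_et_e\phi_e$ satisfies
$$\det K(t)=\pm\sum_m\Tr(m)\prod_e t_e^{m_e}.$$
If every bounded face contains an even number of cilia, these are the usual Kasteleyn signs.
\end{thm}

\subsection{Positive connections}

From now on $\G$ is a connected bipartite graph in the plane, invariant under a lattice $L\cong\Z^2$, with finite quotient and bounded faces. Connections and gauge transformations are periodic. We fix periodic Kasteleyn signs, and periodic cilia with an even number in each face. For example, take a periodic dimer cover and put the two cilia of each dimer on the same side of it.

A \emph{region} is a finite connected subgraph $H$ whose bounded faces are faces of $\G$. Holes have to be restricted in some way, since for the trivial connection of rank $2$ a loop around an odd number of vertices has negative trace. We say that $\Phi$ is
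\begin{itemize}
\item \emph{positive} if $\Tr(m)\ge0$ for every multiweb in every region;
\item \emph{nonsingular} if $\det K_H(t)\neq0$ for every region $H$ and every $t\ge0$ whose support contains a dimer cover of $H$.
\end{itemize}
A \emph{flat twist} multiplies the $\phi_e$ by periodic scalars in $\C^*$ with trivial monodromy around each face. Flat twists and gauge transformations multiply $\det K_H(t)$ by a nonzero constant. If $\Phi$ has a subconnection then $\det K_H(t)$ factors, so nonsingularity passes to subconnections and quotients. We call $\Phi$ \emph{strongly irreducible} if no proper nonzero subconnection is periodic under a sublattice of finite index.

A subgraph $W$, finite or infinite, is \emph{conformal} if the vertices outside it have a dimer cover. Deleting a one-sided infinite path from $W$ preserves this property, since the path can be matched along itself.

\begin{lemma}\label{conformal}
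Let $\Phi$ be nonsingular, and let $W$ be a finite connected conformal subgraph having a dimer cover. Then $\det K_W(t)\ne0$ for all $t>0$.
\end{lemma}

\begin{proof}
Fill in the bounded faces of $W$ to get a region. Give weight $1$ to a dimer cover of the added vertices and weight $0$ to the other added edges.
\end{proof}

\subsection{Zigzag paths}

Surround each vertex by the polygon through the midpoints of its edges, oriented counterclockwise at black vertices and clockwise at white ones. The sides join up into \emph{strands}, two of which cross at each midpoint. We identify a strand with the zigzag path of $\G$ that it follows. The other edges at a black vertex of this path lie on its left, and those at a white vertex lie on its right.

We assume that $\G$ is \emph{minimal} \cite{GK}: no strand is closed or crosses itself, and no two strands cross at two points in the same order along both. We also assume that all degrees are at least $3$.

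Each strand is periodic and so has a direction. Strands with the same direction do not cross, and the strands at a vertex have distinct directions \cite[Proposition 4.4]{IU}. The homology classes of the strands on the torus sum to zero, so consecutive directions differ by less than $\pi$.

The two half-strands arriving at an edge $e$ form a simple curve. Let $\Lambda_e$ be the side of this curve which does not contain the ends of $e$. For a vertex $v$, and for a direction $s$ not parallel to any strand, put
$$M(v)=\{e: v\in\Lambda_e\},\qquad M_s=\{e:\Lambda_e\text{ contains far points in direction }-s\}.$$
Let $D_s$ be $\G$ with the edges of $M_s$ directed from white to black and the others from black to white. The \emph{rays} at $v$ are the forward halves, starting at $v$, of the zigzag paths through $v$.

\begin{lemma}\label{wedge}
Let $u^-$ and $u$ be the strand directions next to $s$, clockwise and counterclockwise from it respectively.
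\begin{enumerate}
\item $M(v)$ is a dimer cover of $\G-v$. The rays at $v$ are simple, meet only at $v$, and are each matched along themselves by $M(v)$.
\item $M_s$ is a periodic dimer cover, and every edge lies in some $M_s$.
\item In $D_s$ the strands of direction $u$ are directed forward and those of direction $u^-$ backward. There are no directed cycles, and $D_s/L$ is strongly connected.
\item Let $v$ be black and let $\alpha$ be a strand at $v$ of direction $u$. Then $M(v)$ and $M_s$ agree on the edges which lie on or to the right of $\alpha$ and far enough to the left of the line $v+\R u^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We follow \cite{MS}. The half-strands leaving the polygon of a vertex are disjoint. For consecutive ones this is minimality. If two others met, they would bound a disk together with part of the polygon. A third would start in this disk and have to leave it, giving a smaller such disk. The same holds for the arriving half-strands. So the sets $\Lambda_e$ at a vertex partition the outside of its polygon, and $M(v)$ is a dimer cover of $\G-v$.

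Let $e$ lie on a ray $\alpha$ at $v$. Then $v\in\Lambda_e$ exactly when $\Lambda_e$ is on the same side of $\alpha$ as $v$. These sides alternate along $\alpha$, so $M(v)$ contains every second edge of the ray. Two rays sharing another vertex would thus share an edge, and their half-strands would meet. For the same reason each ray is simple.

(2) The partition above shows that $M_s$ is a dimer cover. The two strands through $e$ have different directions, so $\Lambda_e$ contains a sector.

(3) For $e$ on a strand of direction $u$, we have $e\in M_s$ exactly when $\Lambda_e$ is on the left of the strand. For direction $u^-$ it must be on the right. This gives the first claim. The cover $M_s$ corresponds to a vertex of the Newton polygon, and on any torus quotient it is the only dimer cover which does so \cite[Theorem 3.7]{Gul}. Switching along a directed cycle would produce a second one. By (2), every edge outside $M_s$ lies on a cycle of some $M_s\triangle M_{s'}$ in $\G/L$, and such a cycle is directed. Since $\G$ is connected, $D_s/L$ is strongly connected.

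(4) Join $v$ to infinity by a curve which stays left of $\alpha$ and within bounded distance of $v-\R_+s$. It suffices to show that this curve misses the half-strands arriving at $e$. One of direction $u$ lies on $\alpha$ or to its right. One of direction $u'\ne u$ can meet the curve only if $e$ is within bounded distance of the cone $v+\R_+u'-\R_+s$. Since $u'$ is not strictly between $u^-$ and $u$, this cone either lies to the right of $v+\R u^-$, or meets the closed sector between $u^-$ and $u$ only at $v$. In both cases it is far from $e$.
\end{proof}

The analogue of (4) for white $v$ follows by reflecting the plane and exchanging the colors. Part (1) also shows that the boundary of each face is a simple cycle, and hence a region.

\section{Total Positivity}

\subsection{Positive tuples of flags}

We recall some facts from \cite{Lus,FG,GLW}. Write $F^j$ for the $j$-dimensional member of a complete flag $F$ in $\R^n$. Let $E$ and $E'$ be the ascending and descending flags of the standard basis. Let $\N$ be the semigroup of lower unitriangular matrices all of whose minors are positive, except those which vanish identically. A tuple of flags is \emph{positive} if it is equivalent under $\GL_n(\R)$ to
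$$(E',\,E,\,u_1E,\,u_1u_2E,\,\dots),\qquad u_i\in\N.$$
Positivity is preserved by cyclic shifts, reversal, duality and passing to subtuples. In a positive tuple the sum $\sum_iF_i^{a_i}$ is direct whenever $\sum a_i\le n$.

A basis with ascending flag $F$ and descending flag $F'$ determines an open set $\N F$, called a \emph{diamond} between $F$ and $F'$. We say that the basis is \emph{adapted} to the diamond. It is then unique up to positive scalars and an overall sign. Changing the sign of every second vector gives the \emph{opposite} diamond. For consecutive flags of a positive tuple, ``the diamond between them'' means the one opposite to the diamond containing the other flags. We use the following facts.
\begin{enumerate}
\item[(F1)] If $(A,X_1,\dots,X_k,B)$ and $(B,Y_1,\dots,Y_l,A)$ are positive, and the $X_i$ and $Y_j$ lie in opposite diamonds between $A$ and $B$, then $(A,X_1,\dots,B,Y_1,\dots)$ is positive.
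\item[(F2)] If every $(A,B,Y_i,Y_{i+1})$ is positive, so is $(A,B,Y_1,\dots,Y_k)$.
\item[(F3)] A diamond is the interior of its closure. If $(A,B,C,D)$ is positive, the closure of the diamond between $B$ and $C$ lies in the diamond between $A$ and $D$ which contains $B$.
\item[(F4)] If $(Z_0,\dots,Z_k)$ is positive for all $k$, then $Z_k$ converges to a flag $F$, and every $(Z_1,\dots,Z_k,F)$ is positive.
\item[(F5)] If all minors of $g$ with consecutive rows and consecutive columns are positive, then $(E',E,gE,gE')$ is positive.
\end{enumerate}
For (F4), take $Z_1=E'$, $Z_2=E$ and $Z_k=u_kE$. The entries of $u_k$ increase and are bounded by those coming from $Z_0$, and the limit lies in $u_{k+1}\overline\N\subset u_k\N$. Fact (F5) is Fekete's criterion for total positivity \cite{Ando} followed by the Gauss decomposition of $g$.

\subsection{The classification theorem}

Thickening $\G/L$ according to the conjugate order gives the \emph{conjugate surface} \cite{GK}. Its boundary components are the zigzag paths.

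A \emph{framing} of a real connection is a periodic choice of a parallel flag $F_\alpha$ along each strand $\alpha$. List the strands at a vertex in the conjugate order of the edges by which they leave. For an edge $e=bw$, let $\alpha$ be the strand running from $b$ to $w$ and $\beta$ the one running from $w$ to $b$. The framing is \emph{positive} if for every edge the tuple
\begin{equation}\label{edge}
(F_\alpha,\ \text{the other flags at }w,\ F_\beta,\ \text{the other flags at }b)
\end{equation}
is positive. This says that the framed $\PGL_n(\R)$-local system on the conjugate surface has positive Fock--Goncharov coordinates, that is, it is a point of higher Teichm\"uller space. The monodromy of any loop then has real eigenvalues, all of the same sign \cite{FG}.

We call a real connection \emph{totally positive} if it has a positive framing and the monodromy around each face of $\G$ has positive trace. For $n=1$ this just means positive face weights.

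\begin{thm}\label{main}
Let $\G$ be a periodic minimal graph with all degrees at least $3$. Let $\Phi$ be a periodic $\GL_n(\C)$-connection with all $\det\phi_e>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ is positive.
\item[(b)] $\Phi$ is nonsingular.
\item[(c)] Over some sublattice of finite index, $\Phi$ has a filtration by subconnections in which each quotient is gauge equivalent to a flat twist of a totally positive connection.
\end{enumerate}
When these hold, all traces in regions are strictly positive, and in (c) one can take any filtration with strongly irreducible quotients.
\end{thm}

Theorem \ref{kast} shows that (a) implies (b). We prove next that (c) implies (a). This direction is close to \cite[Theorem 5]{KO}, and it uses the triangle networks of \cite{FG,KO2}.

\subsection{Totally positive connections have positive traces}

\begin{prop}\label{factor}
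A connection with a positive framing has a periodic factorization $\phi_e=c_eP_eQ_e$, with $c_e=\pm1$, such that the nonzero maximal minors of each $P_w$, and of each $Q_b$, have a common sign. For these $P_e,Q_e$ the sum (\ref{trace}) is never zero. The product of the $c_e$ around a face is the sign of the trace of its monodromy.
\end{prop}

\begin{proof}
Let $(F_1,\dots,F_d)$ be positive. For each $i$, cyclically, take a basis adapted to the diamond between $F_i$ and $F_{i+1}$. We claim that, with suitable overall signs, these bases side by side form a matrix whose nonzero maximal minors have a common sign.

Start with a basis $v_1,\dots,v_n$ for which $F_1=E$, $F_d=E'$, and the other flags lie in $\N E$. The sequence
$$v_1,\dots,v_n,\ v_n,-v_{n-1},v_{n-2},\dots$$
has the required property, and its second half is the basis for $(F_d,F_1)$. Write $F_2=uE$. Factoring $u\in\N$ into bidiagonal matrices gives a triangular array with $v_j^0=v_j$ and
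$$v^r_j=v_j^{r-1}+\gamma_{rj}\,v_{j+1}^{r-1},\qquad \gamma_{rj}>0,\quad 1\le j\le n-r.$$
Its side $v_1^{n-1},\dots,v_n^0$ consists of the columns of $u$, so it is adapted to the subdiamond between $F_2$ and $F_d$. By symmetry the side $v_1^0,\dots,v_1^{n-1}$ is adapted to the subdiamond between $F_1$ and $F_2$. We pass from the bottom row to these two sides by inserting positive combinations of neighbors, deleting vectors, and repeating the apex. These operations preserve the property. Continuing with $F_3,F_4,\dots$ proves the claim.

For $e=bw$ as in (\ref{edge}), take the basis with ascending flag $F_\beta$ and descending flag $F_\alpha$ adapted to the diamond containing the other flags at $b$. The other flags at $w$ lie in the opposite diamond, so this is the basis which the claim uses at $w$. Duality takes the flags in that opposite diamond to a diamond for which the dual basis is adapted. So the dual basis, which runs from the dual of $F_\alpha$ to the dual of $F_\beta$, is the one which the claim uses for the dual flags at $b$. Let $P_e$ have the basis as columns and $Q_e$ the dual basis as rows, each with the overall sign given by the claim. Then $\phi_e=\pm P_eQ_e$.

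All nonzero terms of (\ref{trace}) have the same sign. The term with $S_e=\{1,\dots,m_e\}$ is nonzero, since its factors are determinants of direct sums $\bigoplus F_i^{m_i}$ or of their analogues for the dual flags. Finally, for a face with monodromy $g$, the determinant $\det K(t)$ is proportional to $\det(1+\tau g)$, where $\tau$ is the alternating product of the weights. Comparing the coefficients of $1$ and $\tau$ gives the last statement.
\end{proof}

For a totally positive connection the $c_e$ are flat, so $\prod c_e^{m_e}$ is the same for all multiwebs in a region. Now assume (c), with quotients of ranks $n_i$. Up to a constant, $\det K_H(t)$ is a product of polynomials, the $i$th of which has a positive coefficient at every $n_i$-multiweb. Every $n$-multiweb is a sum of $n$ dimer covers, by K\"onig's theorem. Hence all traces in $H$ are positive multiples of one number, and $\Tr(nM)>0$ shows that they are positive. This proves (a), with strict inequality.

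It remains to show that (b) implies (c). A filtration of maximal length, among all sublattices of finite index, has strongly irreducible quotients, and these are nonsingular. We rename the sublattice $L$. \emph{In Sections \ref{networks}--\ref{zigzag}, $\Phi$ is a strongly irreducible nonsingular connection of rank $n$}, with no condition on $\det\phi_e$. We must show that it is totally positive up to gauge and flat twist.

\section{Networks}\label{networks}

\subsection{The monodromy algebra}

Fix a black vertex $b_0$. Let $\Gamma=\pi_1(\G/L,b_0)$, acting on $\C^n$. Its elements have a \emph{degree} in $L$. The subgroup $\Gamma_0$ of degree zero consists of the loops in the plane. Let $\A$ be the real span of the image of $\Gamma_0$.

\begin{lemma}\label{algebra}
$\Gamma_0$ acts irreducibly. The algebra $\A$ is $M_n(\R)$, $M_{n/2}(\mathbb H)$ or $M_n(\C)$, and after a flat twist it contains the image of $\Gamma$.
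\end{lemma}

\begin{proof}
By Clifford's theorem $\C^n$ is semisimple over $\Gamma_0$. A sublattice of finite index fixes each isotypic component, so there is just one, say $V\otimes\C^r$. Lifts of two generators of $L$ act as $a_i\otimes b_i$, with $b_1b_2=\omega b_2b_1$ and $\omega^r=1$. Then $b_1^r$ and $b_2$ have a common eigenvector, and strong irreducibility gives $r=1$.

By Burnside's theorem $\A+i\A=M_n(\C)$. The intersection $\A\cap i\A$ is an ideal, so $\A$ is $M_n(\C)$ or a real form of it. The group $\Gamma$ normalizes $\A$, so by Skolem--Noether it acts by elements of $\C^*\A$. Twist away the scalars for the two lifted generators.
\end{proof}

\subsection{Transfer matrices}

Fix $s$. A \emph{network} of degree $\lambda\in L$ is a finite union of directed paths of $D_s$ from $b_0$ to $b_0+\lambda$, or a translate of one, with positive edge weights. Its \emph{transfer matrix} is the sum over directed paths of the product of the entries of $K(t)$, an edge $e\in M_s$ contributing $-K_e^{-1}$. It lies in $\A$.

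The vertices of a network after the first are matched among themselves by $M_s$. Since $D_s$ is acyclic, we may eliminate its interior from any Kasteleyn determinant in which it is attached only at its ends. Up to a nonzero factor, the network then acts as a path whose transport is the transfer matrix.

Every transfer matrix is invertible. Indeed, extending the network to infinity at both ends by directed paths gives a conformal subgraph. So the network without its last vertex is conformal, and Lemma \ref{conformal} applies.

Networks can be composed in series. They can also be composed in parallel, as follows. By Lemma \ref{wedge}(3) there are directed paths whose degrees $\mu_1,\mu_2$ are independent. For $1\le i\le r$ let $\pi_i$ be a path of degree $i\mu_1+(r+1-i)\mu_2$. Given $r$ networks of equal degree, let the $i$th route consist of many copies of $\pi_i$, then the $i$th network, then as many copies of $\pi_{r+1-i}$. The routes meet only near their common ends, where we delete edges so as to leave two trees. If the networks have transfer matrices $x_i$, we obtain every matrix
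\begin{equation}\label{parallel}
\sum_{i=1}^r\tau_i\,C_ix_iC_i',\qquad\tau_i>0 .
\end{equation}
The invertible matrices $C_i,C_i'\in\A$ can be kept fixed while the networks range over a finite family.

\begin{lemma}\label{open}
There is a network whose transfer matrices, as the weights vary, fill a set with nonempty interior in $\A$.
\end{lemma}

\begin{proof}
Let $\mathcal E_\nu$ be the real span of the transports of directed paths of degree $\nu$, and choose $\nu$ to maximize its dimension. If $y$ is the transport of a directed path of degree $\mu$, then $y\mathcal E_\nu=\mathcal E_{\nu+\mu}=\mathcal E_\nu y$. Fix a path transport $x\in\mathcal E_\nu$. It follows that $\mathcal B=x^{-1}\mathcal E_\nu$ is an algebra normalized by every $y$. It also follows that $y^{-1}y'\in\mathcal B$ whenever $y$ and $y'$ have equal degree.

Closed directed walks generate $\Gamma$, because $D_s/L$ is strongly connected. Modulo $\mathcal B^\times$ their transports commute and depend only on the degree. So $\mathcal B$ contains the image of $\Gamma_0$, and $\mathcal E_\nu=\A$. In (\ref{parallel}) take $r=\dim\A$, and choose paths $x_i$ of degree $\nu$ one at a time so that the $C_ix_iC_i'$ are linearly independent.
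\end{proof}

\begin{lemma}\label{real}
$\A=M_n(\R)$. Thus $\Phi$ is real after a gauge transformation.
\end{lemma}

\begin{proof}
Otherwise $\C^n$ is a right vector space over $\mathbb D=\C$ or $\mathbb H$, and $\A$ is its endomorphism algebra. The open set of Lemma \ref{open} contains a neighborhood $\U$ of a matrix $h$ with a dominant eigenline $y\mathbb D$. We claim that for some $N$, every nonzero vector is sent into $\R_{>0}\,y$ by an element of $\U^N$.

The first factor moves the vector a definite distance away from the repelling hyperplane of $h$; this is uniform by compactness. A fixed power of $h$ then brings its line close to $y\mathbb D$, and one more factor maps it onto $y\mathbb D$. The elements of $\U$ preserving $y\mathbb D$ act on it by an open set of scalars. The unit sphere of $\mathbb D$ is a compact connected group, so a fixed number of further factors produces any phase. This proves the claim.

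Put a chain of $N$ such networks in parallel with a single path. The transfer matrix is $CxC'+\tau Y$, with $x\in\U^N$ and $\tau>0$ arbitrary and $Y$ invertible. Let $v=-Y^{-1}Cy$. Choose $x$ and $\tau$ with $xC'v=\tau y$. Then the transfer matrix kills $v$, a contradiction.
\end{proof}

\subsection{Cells}

A \emph{cell} is a network whose transfer matrices include a neighborhood $\U$ of a matrix $h$ having real eigenvalues of distinct moduli. Cells exist. To see this, take an interior point in Lemma \ref{open} which has distinct eigenvalues, with arguments in $\pi\mathbb Q$. Raise it to a power by composing in series, and perturb. By first appending a long path, we obtain cells of two independent degrees.

Call a sequence $g_k\in\GL_n(\R)$ \emph{contracting} if $g_k=o_k\,\mathrm{diag}(\sigma_1,\dots,\sigma_n)\,o_k'$, where $o_k,o_k'$ are orthogonal and converge to $o,o'$, and all $\sigma_j/\sigma_{j+1}\to\infty$. Its \emph{output flag} is $oE$ and its \emph{input flag} is $o'^{-1}E'$. Each $\wedge^jg_k/(\sigma_1\cdots\sigma_j)$ converges to an operator of rank one, determined up to sign by these flags. The inverse sequence is contracting with the two flags exchanged.

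\begin{lemma}\label{control}
The following hold for a cell, and also with $h,\U$ replaced by their inverses.
\begin{enumerate}
\item There are $N$ and a nonempty open set $\mathcal O$ of flags such that any flag is sent to any flag of $\mathcal O$ by some element of $\U^N$.
\item For any sequence $C_k\in\GL_n(\R)$ there is $y\in\U$ such that, for every $y'\in\U$, a subsequence of $C_k\,y\,h^k\,y'$ is contracting. Its input flag is $y'^{-1}$ applied to the repelling flag of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal O$ be a small neighborhood of the attracting flag of $h$. By compactness the first factor can move any flag into a fixed compact set of flags transverse to the repelling flag. A fixed power of $h$ takes this set into $\mathcal O$, and one more factor joins any two flags of $\mathcal O$.

(2) Along a subsequence each $\wedge^jC_k/\|\wedge^jC_k\|$ has a nonzero limit. For generic $y$, none of these limits kills the image under $\wedge^jy$ of the top eigenvector of $\wedge^jh$. Along a further subsequence every normalized exterior power of the product then has a limit of rank one, whose kernel comes from the repelling flag.
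\end{proof}

\section{Webs with Long Edges}

\subsection{Gluing}

An \emph{H-graph} in $\G$ is a tree with four infinite ends and two trivalent vertices, one black and one white, in which finitely many stretches of path have been replaced by networks.

\begin{lemma}\label{glue}
Let $T,T'$ be conformal H-graphs. Cut the four ends beyond all networks, at black vertices in $T$ and at white vertices in $T'$, to get finite graphs $T_0,T_0'$. Then the tips of $T_0$ can be joined to the tips of a translate of $T_0'$ by four disjoint paths, so that the union is conformal. Each of the four planar pairings of the tips can be realized.
\end{lemma}

\begin{proof}
Let $Z_0$ be the vertex set of $T_0$, and let $Z_1$ be $Z_0$ without the tips. Matching the discarded ends along themselves gives dimer covers $N_i$ of $\G-Z_i$. By counting degrees, the excess of black over white vertices is $2$ in $Z_0$ and $-2$ in $Z_1$. The same construction for $T'$ is denoted by primes, and there the excesses are opposite.

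View functions on edges as flows from black to white. A flow whose sum at every vertex is zero equals $dh$ for a function $h$ on faces. Let $\theta$ be the average of the finitely many $M_s$. It has vertex sums $1$, and $\theta\ge2\delta$ for some $\delta>0$ by Lemma \ref{wedge}(2).

Fix $\lambda\ne0$ in $L$ and $\kappa\ge2/\delta$ disjoint $\lambda$-periodic paths. Send a flow $\pm2/\kappa$ along the forward half of each path. After a correction on finitely many edges we get a flow $y_i$ with vertex sums $-1$ on $Z_i$ and $0$ elsewhere. Thus
$$N_i=\theta+y_i+dh_i .$$
Let $\Omega$ be a finite set of faces containing all those next to $Z_0$ or to a corrected edge. Put $\rho=\max(0,C-\delta\,\mathrm{dist}(\cdot,\Omega))$, with $C\ge|h_i|+3$ on $\Omega$. Let $\tilde h_0$ and $\tilde h_1$ be the truncations of $h_0$ and $h_1+j$ to the interval $[-\rho,\rho]$, where $j\in\{0,1,2,3\}$. Do the same for $T'$, using the backward halves of the paths and no shift $j$.

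Translate $T'$ by a large multiple of $\lambda$, so that the supports of $\rho$ and $\rho'$ are far apart. Since the excesses are opposite, $y_i$ and $y_i'$ agree in between. They combine into a finitely supported flow $Y_i$. Set
$$x_i=\theta+Y_i+d\tilde h_i+d\tilde h_i' .$$
Its vertex sums are $0$ on $Z_i\cup Z_i'$ and $1$ elsewhere. On edges between two faces of $\Omega$ it equals $N_i$. On the other edges near $T$ we have $|Y_i|\le\delta$ and $d\tilde h_i\ge\min(dh_i,-\delta)$, so $x_i\ge\min(N_i,\theta-2\delta)\ge0$. The same holds near $T'$, and elsewhere $x_i\ge\theta-\delta$.

Since $x_i$ has integer vertex sums, $x_i\equiv dH_i \pmod 1$ for a function $H_i$ from faces to $[0,1)$. Then $\hat N_i=x_i-dH_i$ is a dimer cover of $\G-Z_i-Z_i'$. Far away $x_0=x_1=\theta$, so we can choose $H_0=H_1$ there. The symmetric difference $\hat N_0\triangle\hat N_1$ is then finite. It consists of cycles and of four disjoint paths joining the black tips to the white tips. The union of $T_0$, $T_0'$ and these paths is conformal, since $\hat N_0$ covers its complement.

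On the sphere, the four paths cut the annulus between $T_0$ and $T_0'$ into four sectors. Their pairing is therefore determined by the flux, modulo $4$, of $\hat N_1-\hat N_0$ across a fixed dual path in this annulus from a face next to $T_0$ to a face next to $T_0'$. The cycles do not separate these two faces and contribute nothing. Raising $j$ by $1$ raises $\tilde h_1$ by $1$ on $\Omega$, and does not change $H_1$ on $\Omega\cup\Omega'$. So it changes the flux by $1$, and all four pairings occur.
\end{proof}

\subsection{Four flags}

An \emph{arm} is a one-sided infinite path in which one stretch is replaced by a chain of $N$ cells of some $D_s$. The chain may be directed either way, and we apply Lemma \ref{control}(1) to the inward transport across it. A \emph{label} of the arm is a flag of $\mathcal O$, placed at the inner end of the chain.

A \emph{tree with arms} is a finite tree in $\G$ with an arm attached at each leaf. We transport its labels along the tree to a common vertex. The conjugate order at the branch vertices gives a cyclic order on the arms.

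\begin{prop}\label{four}
Let $T$ be a conformal tree with four arms and two branch vertices, a black one $b$ and a white one $w$. Then any four labels form a positive quadruple in the conjugate order.
\end{prop}

\begin{proof}
We may replace the path from $b$ to $w$ by one edge $e_0$ with the same transport. Number the arms so that the conjugate order is $(1,e_0,2)$ at $b$ and $(3,e_0,4)$ at $w$, and put the cilia accordingly. Arms $1$ and $3$ are then on the same side of $e_0$. Let $X_1,\dots,X_4$ be the labels, transported to $b$ and $w$. For now we assume that they are generic.

Take a basis at $b$ with ascending flag $X_2$ and descending flag $X_1$. Take a basis at $w$ with ascending flag $X_3$ and descending flag $X_4$. Let $g$ be the matrix of $e_0$ in these bases. For $a=(a_1,\dots,a_4)$ with $a_1+a_2=a_3+a_4\le n$, let $\Delta(a)$ be the minor of $g$ with columns $a_1+1,\dots,n-a_2$ and rows $a_3+1,\dots,n-a_4$. The empty minor is $1$. By genericity all $\Delta(a)$ are nonzero. The conjugate order of the arms is $(4,3,2,1)$. So by (F5) it suffices to make all $\Delta(a)$ positive by changing signs of basis vectors.

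\smallskip
\emph{Closing up.} In $D_s$ take two chains of cells of independent degrees, infinite in the backward direction and ending at $b_0$. They meet only near $b_0$. There we replace the cells by paths, and merge the two at their first common vertex $p$, which is white. Continue to $b_0$ and then through $k+2$ cells. Split in the same way, at a black vertex $q$, into two forward chains. On each of the four ends keep $k+2$ cells and continue with a path. The resulting H-graph $T_k'$ is matched internally by $M_s$, so it is conformal. Its shape near $p$ and near $q$ does not depend on $k$.

Fix one of the four pairings and glue $T$ to $T_k'$ by Lemma \ref{glue}. After elimination we have a planar graph, independent of $k$, with trivalent vertices $b,w,p,q$, the edge $e_0$, and five \emph{long} edges. When a long edge joins two vertices of the same color, it has a bivalent vertex. We put this vertex next to $p$ or $q$, with the identity on the short edge.

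We choose the weights in the cells so that all five long edges are contracting along a subsequence. For the four outer edges, apply Lemma \ref{control}(2) to the cells of $T_k'$, with $C_k$ the transport along the joining path. Then use Lemma \ref{control}(1) in the arms of $T$ to make the flags at $b$ and $w$ equal to $X_1,\dots,X_4$. For $pq$ use a product $yh^ky'$. The six flags at $p$ and $q$ can be varied independently in open sets, and we take them generic.

\smallskip
\emph{The limit.} By Lemma \ref{conformal}, the real polynomial $\det K(t)$ has constant sign for $t>0$. We expand it by Theorem \ref{kast}. The signs needed there can be absorbed into the edge matrices, which changes no flags.

A multiweb $m$ is determined by its multiplicities on the long edges. On a long edge $e$ with singular values $\sigma_j$ take
$$t_e=(\sigma_{m_e}\sigma_{m_e+1})^{-1/2},\qquad\text{where }\sigma_0=k\sigma_1,\quad\sigma_{n+1}=\sigma_n/k .$$
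Then $t_e^j\sigma_1\cdots\sigma_j$ is largest at $j=m_e$, by a factor tending to infinity. After normalization, $\det K(t)$ therefore converges to the trace of $m$ with each long $\wedge^{m_e}\phi_e$ replaced by its rank one limit. So all nonzero limits obtained in this way have the same sign.

The limit is a product of contributions from $p$, from $q$ and from $e_0$. Those from $p$ and $q$ are nonzero by genericity, and depend only on the multiplicities there. Let $a_i$ be the multiplicity of arm $i$ at $b$ or $w$. In (\ref{trace}), arms $1$ and $2$ supply the first $a_1$ and the last $a_2$ covectors of the dual basis at $b$, and $e_0$ stands between them. Arms $3$ and $4$ supply the first $a_3$ and the last $a_4$ basis vectors at $w$, and again $e_0$ stands between them. By Cauchy--Binet, the contribution from $e_0$ is $\Delta(a)$ times nonzero factors that each depend on a single $a_i$.

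\smallskip
\emph{The three webs.} First join $p$ to arms $1,2$ and $q$ to arms $3,4$. Every $a$ occurs, and we get
$$\mathrm{sign}\,\Delta(a)=f(a_1,a_2)\,f'(a_3,a_4)$$
for some signs $f,f'$. Applied to the minors of size one, this shows that we can make all entries of $g$ positive by changing signs of basis vectors.

Next join $p$ to arms $1,3$ and $q$ to arms $2,4$. The edge $pq$ has multiplicity $a_3-a_1$, and every $a$ with $a_3\ge a_1$ occurs. On this range
$$\mathrm{sign}\,\Delta(a)=f''(a_1,a_3)\,f'''(a_2,a_4).$$
Exchanging the roles of $p$ and $q$ gives a formula of the same form on the range $a_3\le a_1$. Hence, for every minor $\Delta(a)$ of size at least $2$,
$$\Delta(a)\ \Delta\big(a+(1,0,1,0)\big)\ \Delta\big(a+(0,1,0,1)\big)\ \Delta\big(a+(1,1,1,1)\big)>0 .$$
The last three minors are smaller than the first. By induction on the size, all $\Delta(a)$ are positive.

This proves the proposition for generic labels. When three flags of a positive quadruple are fixed, the fourth ranges over a diamond, which is the interior of its closure. Since the sets $\mathcal O$ are open, we can remove the genericity assumption one label at a time.
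\end{proof}

\subsection{Larger trees}

\begin{prop}\label{tree}
The labels of a conformal tree with arms form a positive tuple in the conjugate order, provided the tree has branch vertices of both colors.
\end{prop}

\begin{proof}
Removing an arm back to its branch vertex leaves the tree conformal: the cells are matched by $M_s$ away from one path, and that path is infinite. So Proposition \ref{four} applies to any four arms whose subtree has a black and a white branch vertex. By (F2) it remains to treat four arms whose subtree $S$ branches only at, say, black vertices.

Suppose first that a white branch vertex $w$ of the whole tree lies on $S$. Add an arm $Z$ branching off at $w$. If $w$ lies between two branch vertices of $S$, the five arms are positive by Proposition \ref{four} and (F1). If $w$ lies on the way to a single arm $A$, then the quadruple formed by $A$, $Z$ and any two of the other three arms is positive, and (F2) applies.

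Otherwise take a white branch vertex $w$ off $S$, and two arms $A,Z$ which separate at $w$. Any two arms of $S$, seen from $w$, separate at a black vertex. Again (F2) applies.
\end{proof}

\section{Flags along Zigzag Paths}\label{zigzag}

\subsection{Teeth}

Let $\alpha$ be a strand of direction $u$. Let $u^-$ and $u^+$ be the next strand directions clockwise and counterclockwise. Take $s$ between $u^-$ and $u$, and $s'$ between $u$ and $u^+$.

In $D_s$, come in from infinity along a strand of direction $u^-$, pass through a chain of $N$ cells, and leave to infinity along another strand of direction $u^-$. This is possible by Lemma \ref{wedge}(3), and the route goes from the right to the left of every translate of $\alpha$. Take a translate so far to the left that it is first met after the chain. Stop at that first meeting, and translate back.

We obtain an arm attached to $\alpha$ at a white vertex, which we call a \emph{right tooth}. It lies to the right of $\alpha$, within bounded distance of a half-line of direction $u^-$. Its vertices off $\alpha$ are matched among themselves by $M_s$. In the same way $D_{s'}$ gives a \emph{left tooth}, attached at a black vertex and running off in direction $u^+$.

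Choose one labelled tooth of each kind for one strand in each $L$-orbit, and take all their translates. Teeth attached to a strand far enough apart are disjoint, and we only use such families.

\begin{lemma}\label{teeth}
The following subgraphs are conformal trees, apart from their cells.
\begin{enumerate}
\item A strand together with finitely many of its teeth.
\item The rays at a vertex $v$ together with finitely many of their teeth, attached far from $v$. We use right teeth if $v$ is black and left teeth if $v$ is white.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $M_s$ and $M_{s'}$ match $\alpha$ along itself. Use $M_s$ on its right and $M_{s'}$ on its left.

(2) Let $v$ be black. The teeth of a ray $\alpha$ lie in the set described in Lemma \ref{wedge}(4). These sets are disjoint for different rays and avoid the other rays, since the rays have distinct directions. By parts (1) and (4) of that lemma, $M(v)$ matches the subgraph minus $v$ internally, and so covers its complement. The white case is symmetric.
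\end{proof}

Discarding the ends of the strand, or of the rays, beyond the last teeth leaves a conformal tree with arms. From now on we identify a tooth with its label, extended to a parallel flag along its strand.

\subsection{The framing}

At the point of attachment of a tooth of either kind, the conjugate order is: backward along $\alpha$, forward along $\alpha$, tooth. So by Proposition \ref{tree}, teeth of $\alpha$ listed in their order along $\alpha$ form a positive tuple. (We may add teeth so that both kinds are present.)

By (F4), any well separated sequence of teeth going forward to infinity converges. Any two such sequences have subsequences that can be interleaved, so the limit $F_\alpha$ does not depend on the sequence. In particular the flags $F_\alpha$ are periodic, and they form a framing. Also by (F4),
\begin{equation}\label{comb}
(Y,Y',Y'',F_\alpha)\text{ is positive for teeth $Y,Y',Y''$ in this order along $\alpha$.}
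\end{equation}

\begin{prop}\label{framing}
This framing is positive.
\end{prop}

\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ be the rays at $v$ in conjugate order, and write $F_i=F_{\alpha_i}$. On $\alpha_i$ take four teeth $Y_i^1,\dots,Y_i^4$ as in Lemma \ref{teeth}(2), numbered outward. They are attached at vertices of the color opposite to $v$. By Proposition \ref{tree} the tuple
$$(Y_1^4,Y_1^3,Y_1^2,Y_1^1,\ Y_2^4,Y_2^3,Y_2^2,Y_2^1,\ \dots)$$
is positive, and every much more distant tooth of $\alpha_i$ lies in the diamond between $Y_{i-1}^1$ and $Y_i^4$. So $F_i$ lies in the closure of this diamond. By (F3) and (F1) we may replace the pair $Y_{i-1}^1,Y_i^4$ by $F_i$. Doing so for each $i$, we find that
\begin{equation}\label{vertex}
(F_1,Y_1^3,Y_1^2,\ F_2,Y_2^3,Y_2^2,\ \dots,\ F_d,Y_d^3,Y_d^2)\quad\text{is positive.}
\end{equation}

Now let $e=bw$, with $\alpha,\beta$ as in (\ref{edge}). At $b$ the strand $\beta$ immediately follows $\alpha$, and at $w$ the strand $\alpha$ immediately follows $\beta$. Take distant teeth $Y,Y',Y''$ in this order along $\alpha$, with $Y,Y''$ right teeth and $Y'$ a left tooth. By (\ref{vertex}) the tuples
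$$(F_\alpha,Y'',Y,F_\beta,\ \text{other flags at }b),\qquad(F_\alpha,Y',\ \text{other flags at }w,\ F_\beta)$$
are positive. By (\ref{comb}) and (F1) we can insert $Y'$ between $Y''$ and $Y$ in the first tuple. So the other flags at $b$ lie in the diamond between $F_\alpha$ and $F_\beta$ opposite to the one containing $Y'$. The other flags at $w$ lie in the one containing $Y'$. By (F1) the tuple (\ref{edge}) is positive.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemmas \ref{algebra} and \ref{real} and Proposition \ref{framing}, after a flat twist and a gauge transformation $\Phi$ is real and has a positive framing. The monodromy $g$ around a face thus has real eigenvalues of one sign. Nonsingularity on that face says that $\det(1+\tau g)\neq0$ for $\tau>0$. So the eigenvalues are positive, and $\Phi$ is totally positive.
\end{proof}

\section{Scalar Networks and Spectral Curves}

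For a positive connection and a region having a dimer cover, the \emph{random multiweb} takes the value $m$ with probability proportional to $\Tr(m)$. The \emph{characteristic polynomial} $P(z,w)$ is the determinant of the Kasteleyn matrix of the torus quotient, with monodromies $z,w$ around the torus. Its zero set is the \emph{spectral curve}.

\begin{thm}\label{scalar}
Let $\Phi$ be positive, and take a sublattice and a filtration with $r$ quotients as in Theorem \ref{main}(c). There are periodic bipartite planar graphs $\hat\G_1,\dots,\hat\G_r$ with positive scalar edge weights having the following properties.
\begin{enumerate}
\item In each region, the random multiweb is distributed as $m_1+\dots+m_r$. The $m_i$ are independent, and $m_i$ is a local function of the random dimer cover of the corresponding part of $\hat\G_i$.
\item For this sublattice, $P(z,w)=c\prod_iP_i(a_iz,b_iw)$ up to a monomial, where $P_i$ is the characteristic polynomial of $\hat\G_i$ and $a_i,b_i,c\in\C^*$.
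\end{enumerate}
In particular the spectral curve is a union of Harnack curves, each rescaled by an element of $(\C^*)^2$.
\end{thm}

\begin{proof}
Both $\det K_H(t)$ and $P$ factor over the filtration. The first is the generating function of the random multiweb, and a flat twist only rescales $z$ and $w$. By Proposition \ref{factor} we may thus assume that $\phi_e=P_eQ_e$ and, after a gauge transformation, that all $P_w,Q_b$ have nonnegative maximal minors.

We now apply the scalarization of \cite[Section 5]{KO}. By \cite{Pos}, each of these matrices is the boundary measurement of a planar bipartite network with positive weights, and its maximal minors are dimer partition functions of the network. Put these networks at the vertices, and join them by $n$ parallel edges along each edge $e$. This is $\hat\G$. Let $m_e$ be the number of parallel edges that a dimer cover leaves unoccupied. Then (\ref{trace}) is proportional to the total weight of the covers giving $m$, which proves (1).

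Give each network the signs of \cite[Section 3]{KO}, so that its Schur reduction is $P_w$ or $Q_b$, and give the parallel edges the sign $\eps_e$. For the Kasteleyn condition, a boundary path between consecutive boundary vertices of a network counts as a path of length two with sign $+$. The path at the cilium has an extra sign $(-1)^{n-1}$, and these extra signs cancel in pairs in each face. A face between parallel edges then counts as a hexagon with sign $+$. A face of $\G$ of length $2\ell$ counts as one of length $6\ell$ with sign $(-1)^{\ell+1}$. So these are Kasteleyn signs for $\hat\G$. Eliminating the networks and the parallel edges returns $-K$, which proves (2). The curves $P_i=0$ are Harnack by \cite{KOS}.
\end{proof}

\section{The Honeycomb}\label{honey}

Let $\G$ be the honeycomb, with $I,A,B$ on its three edge directions, where $A,B\in\GL_n(\R)$ have positive determinant. The conjugate surface is a pair of pants. Up to conjugacy and inversion, its boundary monodromies are $A$, $B$ and $AB^{-1}$. The group $\Gamma_0$ acts as the commutator subgroup of $\langle A,B\rangle$.

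\begin{thm}\label{pants}
Suppose that this commutator subgroup acts irreducibly on $\C^n$. Then all multiweb traces in regions are positive if and only if $(A,B)$ defines a Fock--Goncharov positive representation of the pair of pants in $\PGL_n(\R)$.
\end{thm}

\begin{proof}
Here $\A=M_n(\R)$ and no twist is needed, so Proposition \ref{framing} gives necessity. Conversely, each of the three edges of $\G/L$ occurs twice around a hexagon, so the product of the $c_e$ in Proposition \ref{factor} is $1$. A connection with a positive framing is therefore totally positive.
\end{proof}

For $n=2$, Conjecture 1 of \cite{KO} states that traces are positive exactly when $A$ and $B$ are upper triangular up to gauge, or condition (2) below holds. The following is the complete list.

\begin{thm}\label{rank2}
Let $n=2$. All multiweb traces in regions are positive if and only if one of the following holds.
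\begin{enumerate}
\item $A$ and $B$ have a common eigenvector in $\C^2$.
\item Each of $A$, $B$, $AB^{-1}$ has real eigenvalues, and $\tr A\cdot\tr B\cdot\tr AB^{-1}<0$.
\item Two of $A$, $B$, $AB^{-1}$ have trace zero, and the third has real eigenvalues.
\end{enumerate}
A strongly irreducible connection is positive if and only if (2) holds.
\end{thm}

\begin{proof}
Recall that (1) holds exactly when the commutator of $A$ and $B$ has trace $2$. In that case $\Phi$ is an extension of flat connections of rank one, so it is positive. Sufficiency of (2) is \cite[Theorem 6]{KO}.

Suppose (3) holds and (1) does not. Then the third matrix has distinct real eigenvalues $\lambda,\mu$, with $\lambda\mu>0$, and the two traceless matrices exchange its eigenlines. Over a sublattice of index $2$, $\Phi$ is a sum of two connections of rank one with face weights $(\lambda/\mu)^{\pm1}>0$. So it is positive, and not strongly irreducible.

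Conversely let $\Phi$ be positive. If it is strongly irreducible, Lemma \ref{algebra} and Theorem \ref{pants} show that $(A,B)$ is the holonomy of a hyperbolic pair of pants, possibly with cusps. This is condition (2); see \cite{Gol}.

If $\Phi$ is not strongly irreducible and (1) fails, then by Clifford's theorem it splits over a sublattice into two connections of rank one. Their face weights are positive, by Theorem \ref{main}. So the commutator has positive eigenvalues, which are distinct since (1) fails. The normal subgroup $\Gamma_0$ is diagonal in its two real eigenlines, so $A$ and $B$ permute these lines. They do not both fix them. Hence exactly two of $A,B,AB^{-1}$ exchange the lines and the third fixes them, which is (3).
\end{proof}

\begin{ex}
Take
$$A=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad B=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Every loop in the plane has monodromy conjugate to a power of $A^2$, so all traces are positive. The two matrices have no common eigenvector, and $B$ has no real eigenvalue. This is therefore a counterexample to the conjecture as stated in \cite{KO}. The model is a superposition of two scalar models with doubled fundamental domain, each a translate of the other. This is why sublattices appear in Theorem \ref{main}.
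\end{ex}

Our proof uses minimality, constant rank and invertibility of the $\phi_e$. We do not know whether the conclusion of Theorem \ref{scalar} holds without these assumptions.

\begin{thebibliography}{AEKOW}

\bibitem[AMS]{AMS} H. Abels, G. Margulis and G. Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} 91 (1995).

\bibitem[AEKOW]{AEKOW} N. Anderson, M. Elkin, E. Kelley, N. Ovenhouse and K. Wright, Local statistics of the $M_n$-dimer model, arXiv:2508.19224.

\bibitem[And]{Ando} T. Ando, Totally positive matrices, \emph{Linear Algebra Appl.} 90 (1987).

\bibitem[DKS]{DKS} D. Douglas, R. Kenyon and H. Shi, Dimers, webs, and local systems, \emph{Trans. Amer. Math. Soc.} 377 (2024).

\bibitem[FG]{FG} V. Fock and A. Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, \emph{Publ. Math. IH\'ES} 103 (2006).

\bibitem[Gol]{Gol} W. Goldman, Trace coordinates on Fricke spaces of some simple hyperbolic surfaces, \emph{Handbook of Teichm\"uller Theory II}, EMS, 2009.

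\bibitem[GK]{GK} A. Goncharov and R. Kenyon, Dimers and cluster integrable systems, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013).

\bibitem[Gui]{Gui} O. Guichard, Composantes de Hitchin et repr\'esentations hyperconvexes de groupes de surface, \emph{J. Differential Geom.} 80 (2008).

\bibitem[GLW]{GLW} O. Guichard, F. Labourie and A. Wienhard, Positivity and representations of surface groups, arXiv:2106.14584.

\bibitem[Gul]{Gul} D. Gulotta, Properly ordered dimers, $R$-charges, and an efficient inverse algorithm, arXiv:0807.3012.

\bibitem[IU]{IU} A. Ishii and K. Ueda, A note on consistency conditions on dimer models, arXiv:1012.5449.

\bibitem[KOS]{KOS} R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, \emph{Ann. of Math.} 163 (2006).

\bibitem[KO]{KO} R. Kenyon and N. Ovenhouse, Higher-rank dimer models, \emph{Trans. Amer. Math. Soc.} 378 (2025). Numbering follows arXiv:2312.03087.

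\bibitem[KO2]{KO2} R. Kenyon and N. Ovenhouse, Eigenvalues of matrix products, arXiv:2407.10786.

\bibitem[Lab]{Lab} F. Labourie, Anosov flows, surface groups and curves in projective space, \emph{Invent. Math.} 165 (2006).

\bibitem[Lus]{Lus} G. Lusztig, Total positivity in reductive groups, \emph{Lie Theory and Geometry}, Birkh\"auser, 1994.

\bibitem[MS]{MS} G. Muller and D. Speyer, The twist for positroid varieties, \emph{Proc. London Math. Soc.} 115 (2017).

\bibitem[Pos]{Pos} A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem[Thu]{Thu} W. Thurston, Conway's tiling groups, \emph{Amer. Math. Monthly} 97 (1990).

\end{thebibliography}

\end{document}
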